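\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath}

\title{A Dichotomy for Trisecants, and Quadrisecants of Wild Arcs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\def\startproof{{\bf {\medskip}{\noindent}Proof: }}
\def\endproof{$\spadesuit$ \medskip}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\F{\mathcal{F}}

\begin{document}
\maketitle

\begin{abstract}
We prove Kuperberg's conjecture that every wild arc in $\R^3$ has
infinitely many quadrisecants. In fact, every neighborhood of a wild
point contains one. It follows that every nontrivial knot or link,
tame or not, has a quadrisecant.
\end{abstract}

\section{Introduction}

An arc, knot, or link $K\subset\R^3$ is {\it tame\/} if some
homeomorphism of $\R^3$ makes it polygonal, and {\it wild\/} otherwise.
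A {\it quadrisecant\/} of $K$ is a set of $4$ points which lie on a line
$\ell$ and belong to $4$ different components of $\ell\cap K$.
G. Kuperberg [{\bf K}] conjectured that every wild arc has infinitely
many quadrisecants.

The tame case has a long history. In 1933, E. Pannwitz [{\bf Pan}] found
quadrisecants on all nontrivial polygonal knots in general position.
In 1982, H. Morton and D. Mond [{\bf MM}] treated generic smooth knots.
In 1994, Kuperberg [{\bf K}] proved that every nontrivial tame link has
a quadrisecant. In 2004, E. Denne showed that on a nontrivial tame knot
it can be taken to be alternating. The paper [{\bf BCSS}] computes the
second Vassiliev invariant by counting quadrisecants. Denne's survey
[{\bf D}] describes these results and their applications. All of them
assume tameness, and I know of no earlier general result for wild curves.
There is a related theorem for surfaces: R. Jensen and L. Loveland
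[{\bf JL}] showed in 1970 that a sphere is tame if each vertical line
meets it at most $3$ times.

Here is our main result.

\begin{theorem}
\label{main}
An arc in $\R^3$ which has no quadrisecant is tame.
\end{theorem}

A {\it wild point\/} of $K$ is a point where $K$ is not locally tame.
We deduce the following corollaries in \S\ref{cors}.

\begin{corollary}
\label{conj}
Let $K$ be an arc, knot, or link. Every neighborhood of a wild point of
$K$ contains a quadrisecant. In particular, if $K$ is wild then it has
infinitely many quadrisecants.
\end{corollary}

\begin{corollary}
\label{links}
Let $K$ be any finite disjoint union of simple closed curves in $\R^3$.
If $K$ has no quadrisecant, then a homeomorphism of $\R^3$ carries $K$
into a plane.
\end{corollary}

\noindent
{\bf Remarks:}
\newline
(1) In the conjecture, any $4$ collinear points count as a quadrisecant.
Our stricter definition, taken from [{\bf D}], gives a stronger result.
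It has content even for infinite polygons, such as the arcs of Fox and
Artin [{\bf FA}].
\newline
(2) Like [{\bf K}] and [{\bf D}], we count quadruples rather than lines.
Thus a wild curve either has infinitely many quadrisecant lines or meets
one line in infinitely many components. I do not know whether the first
alternative always holds.
\newline
(3) Corollary \ref{conj} does not follow from the tame case by
approximation, because the quadrisecants of the approximating curves
may collapse.
\medskip

Our approach is modeled on the work of R. E. Schwartz [{\bf S}] on
rectangles in arbitrary Jordan loops. Inscribed squares, like
quadrisecants, are generically isolated and may collapse in a limit.
Schwartz drops one condition and finds an essential, or {\it global\/},
piece of the resulting family of rectangles. This piece sweeps out
nearly the whole loop, however rough the loop is. We drop one point and
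look for a global family of trisecants. A degree takes the place of his
parity count, and we borrow his Hausdorff limits of connected families
to control the directions of the trisecants. The use of trisecants, of
projection from a point of the curve, and of Dehn's Lemma in this subject
goes back to [{\bf Pan}], [{\bf MM}], and [{\bf K}].

Call an arc $K$ {\it sparse\/} if it has no quadrisecant. The
{\it branches\/} of $K$ at $P\in K$ are the closures of the components
of $K-P$. A branch is {\it straight\/} if it begins with a line segment.
We say that $K$ is {\it trimmed\/} at $P$ if some branch is not straight,
and the straight branch, if there is one, is a segment whose line
contains no other points of $K$.

Let $f(y)=(y-P)/|y-P|$. Two disjoint subarcs $A,B\subset K-P$ form an
{\it admissible pair\/} if $f(\partial A)$ misses $f(B)$ and
$f(\partial B)$ misses $f(A)$. The paths $f|A$ and $f|B$ then have an
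algebraic intersection number $A\cdot B$ in $S^2$. We say that $K$ is
{\it crossed\/} at $P$ if $A\cdot B\ne0$ for some admissible pair.

Finally, $K$ is {\it abelian\/} at $P$ if every neighborhood $V$ of $P$
contains a ball $V'$ about $P$ such that $\pi_1(V'-K)\to\pi_1(V-K)$ has
abelian image. An arc which is abelian everywhere is known to be tame.
The next three theorems concern a sparse arc $K$ which is trimmed at $P$.

\begin{theorem}
\label{uncrossed}
If $K$ is not crossed at $P$, then $K$ is abelian at $P$.
\end{theorem}

\begin{theorem}
\label{nearby}
If $K$ is crossed at $P$, then $K$ is locally tame at all points of
$K-P$ sufficiently near $P$.
\end{theorem}

\begin{theorem}
\label{crossed}
If $K$ is crossed at $P$, then $K$ is abelian at $P$.
\end{theorem}

The paper is arranged as follows. In \S2 we list the results we quote
and deduce Theorem \ref{main}. In \S3 we prove Theorem \ref{uncrossed}.
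In \S4 we build the global family of trisecants which comes from a
crossing. We use it to prove Theorem \ref{nearby} in \S5 and Theorem
\ref{crossed} in \S6.

\section{The Main Theorem}

\subsection{Quoted Results}
\label{tools}

By Alexander duality, each small neighborhood $V$ of a point $x$ of an
arc $K$ contains a ball $V'$ about $x$ such that
$H_1(V'-K)\to H_1(V-K)$ has cyclic image. The image is trivial at an
endpoint. At an interior point it is detected by the linking number with
$K$, closed up away from $x$. So $K$ is abelian at $x$ exactly when, for
each small $V$, all loops sufficiently near $x$ which bound in $V-K$ also
contract in $V-K$. This is the classical 1-ALG condition. It is local and
topologically invariant.

We use the following published theorems.

\begin{itemize}
\item {\bf Tameness Criterion} (Cannon [{\bf C}], building on McMillan
[{\bf Mc}]; see also [{\bf Det}]). An arc in $\R^3$ which is abelian at
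each of its points is tame.

\item {\bf Taming Theorem} (Bing [{\bf B}], Moise [{\bf Mo}]). A closed,
locally tame subset of an open set $W\subset\R^3$ is carried to a
polyhedron by a homeomorphism of $W$. This can be chosen to move points
less than a given positive continuous function on $W$.

\item {\bf Torsion Theorem} (Papakyriakopoulos [{\bf Pap}]). A connected
open subset of $\R^3$ has torsion-free fundamental group.

\item {\bf Loop Theorem} [{\bf He}, Theorem 4.2]. Let $F$ be a connected
surface in the boundary of a $3$-manifold $M$, and let $\mathcal N$ be a
normal subgroup of $\pi_1(F)$. If the kernel of $\pi_1(F)\to\pi_1(M)$ is
not contained in $\mathcal N$, then some properly embedded disk in $M$
has its boundary in $F$, representing a class outside $\mathcal N$.

\item {\bf Almost Stability Theorem} (Dicks and Dunwoody
[{\bf DD}, III.8.5]). Let $G$ be a group and $\mathcal A$ a nonempty set.
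Call two functions $G\to\mathcal A$ almost equal if they differ at
finitely many places. Every $G$-invariant almost equality class is the
vertex set of a $G$-tree with finite edge stabilizers.

\item {\bf Missing Boundary Theorem} (Tucker [{\bf T}]). Let $M$ be a
connected, orientable, irreducible $3$-manifold, possibly with boundary.
Suppose that each component of the complement of each compact polyhedron
in $M$ has finitely generated fundamental group. Then $M$ is a compact
manifold with a closed subset of its boundary removed.
\end{itemize}

We also use two elementary facts throughout. A component of a compact
metric space has arbitrarily small clopen neighborhoods. A compact set
which does not separate the plane has arbitrarily small neighborhoods
which are finite disjoint unions of closed disks.

We write $U(y,\epsilon)$ for the open ball of radius $\epsilon$ about $y$.

\subsection{The Main Argument}

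Two points of an arc $K$ lie in the same component of $\ell\cap K$
exactly when the subarc between them is a segment of $\ell$. Hence
subarcs of sparse arcs are sparse.

Let $K$ be sparse and let $P\in K$. If all branches at $P$ are straight,
then $K$ is polygonal near $P$, and so abelian there. Otherwise we can
replace $K$ by a subarc which is a neighborhood of $P$ in $K$ and is
trimmed at $P$. Indeed, the line containing the start of a straight
branch meets $K$ in at most two further components, and these are compact
sets missing $P$. Theorems \ref{uncrossed} and \ref{crossed} now show that
$K$ is abelian at $P$. Since $P$ is arbitrary, the Tameness Criterion
gives Theorem \ref{main}.

\subsection{The Corollaries}
\label{cors}

Let $x$ be a wild point of $K$, and let $C$ be a small subarc which is a
neighborhood of $x$ in $K$. Then $C$ is wild, so it has a quadrisecant.
Since $C$ is small, a segment of $K$ which joins two points of $C$ lies
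in $C$. Hence this is also a quadrisecant of $K$. A wild curve has a wild
point by the Taming Theorem, and so it has quadrisecants of arbitrarily
small diameter. This proves Corollary \ref{conj}.

The link in Corollary \ref{links} is therefore tame. Kuperberg
[{\bf K}, \S5] proves that a nontrivial tame link has $4$ collinear
points such that none of the $3$ segments between consecutive points lies
in the link. So our link is trivial.

\section{The Uncrossed Case}

From now on $P$ is the origin. Our plan is to move $K$ slightly so that
$f$ becomes injective outside a tiny subarc about $P$.

\subsection{Clusters}

Let $L\subset\R^3-P$ be an arc or a pair of disjoint arcs. We call $L$
{\it clean\/} if $f|L$ is at most $2$-to-$1$ and $A\cdot B=0$ for all
admissible pairs in $L$. An {\it $\epsilon$-move\/} is a homeomorphism of
$\R^3$ which moves points less than $\epsilon$ and is supported within
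$\epsilon$ of $L$. We regard $L$ as a fixed metric space whose embedding
is changed by the moves.

Suppose that $f|L$ is at most $2$-to-$1$. Define
$$X=\{(s,t)\in L\times L:\ f(s)=f(t),\ |s|>|t|\}.$$
We call $s$ the {\it upper\/} point and $t$ the {\it lower\/} point, and
we write $f(s,t)$ for their common image. The set $X$ is closed in the
complement of the diagonal. The map $f$ and both coordinate projections
are injective on $X$. In particular, a continuum in $X$ is a point or an
arc, and the image under $f$ of a compact subset of $X$ does not separate
$S^2$.

A {\it cluster\/} is a compact open subset $X_1\subset X$. Its two
projections are disjoint. If $A$ and $B$ are small neighborhoods of them,
each a finite union of arcs, then $X_1$ is the set of all coincidences of
$f$ in $A\times B$. Call $X_1$ {\it interior\/} if it involves no endpoint
of $L$. In this case we define its {\it index\/} to be $A\cdot B$. The
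index is additive over disjoint clusters. For any admissible pair,
$A\cdot B$ is the index of $X\cap(A\times B)$ minus the index of
$X\cap(B\times A)$. So $L$ is clean exactly when all interior clusters
have index $0$.

\subsection{Cutting the Overlaps}

\begin{lemma}
\label{cut}
Let $L$ be clean, and let $\alpha$ be a short arc in the interior of an
arc of $X$. An arbitrarily small move, preserving distances to $P$,
replaces $X$ by $X'=X-{\rm int}(\alpha)$ and keeps $L$ clean.
\end{lemma}

\startproof
Near $f(\alpha)$, the set $f(L)$ is a simple arc covered exactly twice.
By the Schoenflies Theorem we can choose a chart in which this arc is
straight. Push the upper strand over ${\rm int}(\alpha)$ slightly to the
left or to the right. Either choice replaces $X$ by $X'$. We show that
one of them keeps all indices $0$.

Let $e_1,e_2$ be the ends of $\alpha$. An interior cluster of $X'$ which
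contains neither is a cluster of $X$. One which contains both becomes a
cluster of $X$ when we add $\alpha$. In both cases the index is $0$, by
homotopy invariance. By additivity, all interior clusters containing only
$e_1$ have one common index, and so do all those containing only $e_2$.
If both kinds exist, the two indices sum to $0$. So we may assume that
some interior cluster $X_1$ contains $e_1$ but not $e_2$, and it suffices
to produce one such cluster of index $0$.

Let $\Gamma$ be the component of $X_1$ containing $e_1$. Choose a thin
closed disk $Q$ about the arc $f(\Gamma)$, with $\partial Q$ missing
$f(X_1)$ and transverse to $f(\alpha)$ in the chart. Extend the two
projections of $\Gamma$ along $L$, in both directions, until their images
first reach $\partial Q$. This gives arcs $A$ and $B$. Since $Q$ is thin,
all their coincidences lie in $X_1$. Hence they form an admissible pair,
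whose $4$ ends map to distinct points of $\partial Q$.

For a small push, the two ends on the side of $\alpha$ are adjacent on
$\partial Q$, and changing the direction of the push exchanges them. So
for one direction the ends of $A$ do not alternate with the ends of $B$.
Both paths lie in $Q$, and so $A\cdot B=0$. The cluster we want is
$X'\cap(A\times B)$.
\endproof

\subsection{Removing the Clusters}

\begin{lemma}
\label{planar}
Let $L$ be clean, let $X_1$ be a small cluster, and let $A,B$ be
neighborhoods of its projections as above. Let $Q\subset S^2$ be a closed
disk such that $L\cap f^{-1}(Q)\subset A\cup B$ and $\partial Q$ misses
$f(X_1)$. Then some homeomorphism of $Q$, fixing $\partial Q$, carries
$f(A)\cap Q$ off $f(B)$.
\end{lemma}

\startproof
Identify $Q$ with a round disk. The sets $f(A)$ and $f(B)$ do not meet on
$\partial Q$. Cover $f(A)\cap\partial Q$ by the interiors of finitely many
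closed boundary arcs, and thicken these slightly into $Q$. Call the
resulting sets {\it $A$-caps\/}. Define $B$-caps in the same way. We
arrange that the $A$-caps miss $f(B)$ and the $B$-caps, and that the
$B$-caps miss $f(A)$. Let $E_A$ be the union of $f(A)\cap Q$ and the
$A$-caps. Likewise define $E_B$.

An {\it $A$-strand\/} is the closure of a component of
$A\cap f^{-1}({\rm int}\,Q)$. The image of each strand reaches
$\partial Q$. By uniform continuity, all but finitely many of these images
lie in the caps. So $E_A$ is a finite union of caps and images of strands.
It has finitely many components, and each meets $\partial Q$. The same is
true of $E_B$. We call the components of $E_A$ and those of $E_B$
{\it blocks\/}, and their intersections with $\partial Q$ {\it traces\/}.

We claim that no two traces alternate on $\partial Q$. Two blocks of $E_A$
are disjoint continua, so their traces cannot alternate. The same goes
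for $E_B$. Suppose that two points of a trace of $E_A$ alternate with two
points of a trace of $E_B$. Join the first two by a path in $E_A$ made of
finitely many pieces, each a path in a cap or the image of a subarc of a
strand. We can arrange that each junction lies in an $A$-cap or has two
preimages in $A$. Since $f|L$ is at most $2$-to-$1$, no junction lies in
$E_B$. Join the other two points in $E_B$ in the same way. The
intersection number of the two paths is a sum of intersection numbers of
admissible pairs, so it is $0$. But alternation makes it $\pm1$. This
proves the claim.

The traces therefore have disjoint convex hulls. Choose finitely many
disjoint chords, missing these hulls, which cut $Q$ into pieces containing
at most one hull each. No component of $E_A$ meets both of the boundary
arcs determined by a chord, so the ends of the chord can be joined in
$Q-E_A$. We treat the chords one at a time, adding each new arc to the set
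to be avoided. This gives a system of disjoint arcs in $Q-E_A$ with the
same ends as the chords. There is a similar system in $Q-E_B$. A
homeomorphism of $Q$ which fixes $\partial Q$ and takes the first system
to the second carries $E_A$ off $E_B$.
\endproof

\begin{lemma}
\label{untangle}
If $L$ is clean, then for every $\epsilon>0$ some $\epsilon$-move makes
$f|L$ injective.
\end{lemma}

\startproof
Let $X(\delta)\subset X$ be the compact set of pairs at distance at least
$\delta$ in $L$. We first show that an arbitrarily small move makes
$X(\delta)$ empty and keeps $L$ clean.

Choose $\lambda>0$ very small compared with $\delta$, with the allowed
size of the move, and with the minimum of $|s|-|t|$ on $X(\delta/2)$. The
projections are injective on $X$, so only finitely many components of
$X(\delta/2)$ have diameter at least $\lambda$. After finitely many uses
of Lemma \ref{cut} there are none. Then $X(\delta)$ is covered by finitely
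many disjoint clusters of diameter less than $2\lambda$. Their images
under $f$ are disjoint.

For each of these clusters choose small neighborhoods $A,B$ of its
projections, and cover its image by the interiors of disks $Q$ as in Lemma
\ref{planar}. We take all the disks small and pairwise disjoint. The radii
$|s|$, for $s\in A$, lie in a short interval $I$ above all the radii of
$B$. Let $q:Q\to Q$ be given by Lemma \ref{planar}. Send $rw$ to $rq(w)$
for $r\in I$ and $w\in Q$. Using the Alexander isotopy, taper this map to
the identity just outside $I$.

This small move deletes the chosen clusters from $X$ and creates no new
pairs. Near any remaining pair, the two strands are moved by the same
isotopy of $S^2$. So the indices of the remaining clusters do not change.

Now do this for $\delta=1,1/2,1/3,\ldots$ in turn. If each move is small
enough in terms of the earlier ones, the compositions converge to a
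homeomorphism, which is an $\epsilon$-move. After step $n$, the quantity
$|f(s)-f(t)|$ has a positive lower bound on pairs at distance at least
$1/n$. We make the later moves so small that half this bound survives.
Then $f|L$ is injective in the limit.
\endproof

\subsection{The End of the Proof}

Now we prove Theorem \ref{uncrossed}. Let $\sigma$ be the straight branch
at $P$, if there is one, and let $K'$ be the union of the other branches.
For $w\in S^2$ and $r\ge0$ define
$$\kappa(rw)=\Big(\int_0^r{\rm dist}(tw,K')\,dt\Big)w.$$
This is a proper map of $\R^3$ onto itself. Its nontrivial fibers are the
maximal radial segments in $K'$, and none of these contains $P$. So
$\kappa(K)$ is an arc, $\kappa$ is a homeomorphism between the complements
of $K$ and $\kappa(K)$, and $K$ is abelian at $P$ if $\kappa(K)$ is.
Admissible pairs in $\kappa(K)$ pull back to admissible pairs in $K$ with
the same intersection number. Since $K$ is sparse, $f$ is at most
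$2$-to-$1$ on $\kappa(K')-P$. We replace $K$ by $\kappa(K)$.

Parametrize $K$ by $u\in[-1,1]$ or $u\in[0,1]$, with $K(0)=P$. Let
$K[a,b]$ be the part where $a\le|u|\le b$. Write $U_r=U(P,r)$. Given an
open neighborhood $V$ of $P$, choose $R$ so that $\overline U_R$ lies in
$V$ and misses $K[1,1]$. Then choose $s\in(0,1)$ and $r\in(0,R)$ with
$$K[0,s]\subset U_R,\qquad K[s,1]\cap\overline U_r=\emptyset.$$
We show that any two based loops in $U_r-K$ commute in $V-K$.

Choose $\rho>0$ so that the loops miss $\overline U_\rho$. Then choose
positive numbers $s'<s$, $\rho'<\rho$, and $s''<s'$, in this order, with
$$K[0,s']\subset U_\rho,\qquad
K[s',1]\cap\overline U_{\rho'}=\emptyset,\qquad
K[0,s'']\subset U_{\rho'}.$$
The set $L=K'\cap K[s'',1]$ is clean. All our conditions survive a
sufficiently small move, applied to $K$, to $V$, and to the loops. So by
Lemma \ref{untangle} we may assume that $f$ is injective on $L$, and that
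$f(L)$ still misses the direction of $\sigma$.

For $y=K(u)\in L$, let $\rho_1(f(y))$ be the point of $[\rho',\rho]$
nearest to $|y|-|u|+s'$. Let $\rho_2(f(y))$ be the point of $[r,R]$
nearest to $|y|-|u|+s$. Then $|y|-\rho_1(f(y))$ has the sign of $|u|-s'$,
and $|y|-\rho_2(f(y))$ has the sign of $|u|-s$. Extend $\rho_1$ and
$\rho_2$ continuously over $S^2$, with values in the same intervals. The
shell
$$\Sigma=\{y:\ \rho_1(f(y))\le|y|\le\rho_2(f(y))\}$$
lies in $V$ and contains our loops. It meets $K'$ exactly in
$K'\cap K[s',s]$, and it meets $\sigma$ in a full radial segment.

Each ray meets $L$ at most once. So, reparametrizing the rays, we can
identify $\Sigma$ with $S^2\times[s',s]$ in such a way that
$K(u)\in L\cap\Sigma$ is at level $|u|$. Then $K\cap\Sigma$ is a braid
with at most $2$ strands. Hence $\pi_1(\Sigma-K)$ is cyclic, and our loops
commute. This proves Theorem \ref{uncrossed}.

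\section{The Global Family}

For the rest of the paper $K$ is sparse, and is trimmed and crossed at $P$.
We fix an admissible pair with $A\cdot B\ne0$.

\subsection{The Construction}

For $w=(a,b)\in A\times B$, let $\ell_w$ be the line through $a$ and $b$.
Let $T$ be the set of pairs with $f(a)=f(b)$. It is a compact subset of the
interior of the square $A\times B$. For $w$ near $T$, let $p(w)$ be the
point of $\ell_w$ nearest to $P$, and let $v(w)$ be the unit vector
pointing from $p(w)$ towards $a$ and $b$. Define
$$\Phi(w,t)=p(w)+tv(w).$$

\begin{lemma}
\label{family}
There is a closed disk $D_0\subset A\times B$, and a closed ball $U_0$
about $P$ containing no endpoint of $K$ except perhaps $P$, with the
following properties.
\begin{enumerate}
\item For $w\in D_0$ the set $\ell_w\cap K\cap U_0$ is empty or connected,
and lies in the interior of $U_0$. It equals $\{P\}$ if $P\in\ell_w$.
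\item For $x\in K$ near $P$, the set $T_x=\{w\in D_0:\ x\in\ell_w\}$ misses
$\partial D_0$ and meets each slice $\{a\}\times B$ in a connected or empty
set. In particular, $T_x$ does not separate the square.
\item The map $\Phi:D_0\times\R\to\R^3$ has nonzero degree at all points
near $P$.
\end{enumerate}
\end{lemma}

\startproof
Let $w=(a,b)\in T$. If the segment $ab$ were in $K$, it would contain an
endpoint of $A$, contrary to admissibility. So $a$ and $b$ lie in different
components of $\ell_w\cap K$. Since $K$ is trimmed, $\{P\}$ is a third
component. There are no others. Hence, for fixed $a$, all the possible
points $b$ lie in one segment of $K$. It follows that $T$ has connected
slices. Each point outside $T$ can move along its slice to the boundary of
the square, so $T$ does not separate the square.

The gaps between the three components persist when $w$ varies slightly. By
compactness, there is a small ball $U_0$ with the following property for
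all $w=(a,b)$ near $T$: the points $a$, $b$, and any point of
$\ell_w\cap K\cap U_0$ lie in three different components of $\ell_w\cap K$.
Since $K$ is sparse, $\ell_w\cap K\cap U_0$ is empty or connected. It is
close to $P$ when $w$ is close to $T$. So Item 1 holds near $T$.

Cover $T$ by the interiors of finitely many disjoint disks close to $T$.
The number $A\cdot B$ is the sum, over these disks, of the coincidence
index of $f(a)$ and $f(b)$. Let $D_0$ be a disk whose index is nonzero.
Write $a=p+t_av$ and $b=p+t_bv$. In the gnomonic chart centered at $v$,
the difference between $f(a)$ and $f(b)$ is
$$(1/t_a-1/t_b)\,p\in v^\perp.$$
The scalar never vanishes. So the index is, up to sign, the winding number
of $p\in v^\perp$ around $\partial D_0$. This is the degree of $\Phi$ at
$P$, and Item 3 follows.

The lines over $\partial D_0$ miss a neighborhood of $P$. The rest of
Item 2 follows from sparseness, just as it did for $T$.
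\endproof

Thus the trisecants through $A$ and $B$ sweep out all of $K$ near $P$, with
nonzero degree. We will often cover $T_x$ by the interiors of finitely many
disjoint disks close to $T_x$. By additivity, $\Phi$ has nonzero degree at
$x$ over at least one of these disks.

\subsection{A Limiting Argument}

The directions $v(w)$ need not be close to each other, because $f(A)$ and
$f(B)$ may share a long arc. The next result limits this problem to the
point $P$.

\begin{lemma}
\label{hemi}
If $x\in K-P$ is sufficiently near $P$, then $v$ maps each component of
$T_x$ into an open hemisphere.
\end{lemma}

\startproof
Otherwise there are points $x_n\to P$ in $K-P$ and components $\Gamma_n$ of
$T_{x_n}$ for which this fails. Pass to a Hausdorff limit
$\Gamma\subset T_P$. It is connected; see [{\bf S}, Lemma 2.1]. The set
$\Lambda=v(\Gamma)$ lies in no open hemisphere.

Let $A_0\subset A$ and $B_0\subset B$ be the projections of $\Gamma$. Then
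$f(A_0)=f(B_0)=\Lambda$. By the first paragraph of the previous proof, the
maps $f|A_0$ and $f|B_0$ have connected fibers. So $\Lambda$ is an arc and
both maps are monotone. The arc $\Lambda$ contains no antipodal points,
since these would give a line meeting $K$ in $5$ components. We will show
that $\Lambda$ lies in a closed half of a great circle. Then it lies in an
open hemisphere, which is a contradiction.

Let $\Lambda'$ be a compact subarc of the interior of $\Lambda$, and let
$A'$ be its preimage in $A_0$. For large $n$, the projection of $\Gamma_n$
to $A$ contains $A'$. The part $\Gamma_n'$ of $\Gamma_n$ over $A'$ is
compact and has connected slices, so it is connected.

For $(a,b)\in\Gamma_n'$ and $n$ large, we have $b\in B_0$, and $f(b)$ is
uniformly close to $f(a)$. By Item 1 of Lemma \ref{family}, the line
through $x_n,a,b$ misses $P$. This has two consequences. First,
$f(b)\ne f(a)$. Since $\Gamma'_n$ is compact and connected, the step from
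$f(a)$ to $f(b)$ always goes the same way along $\Lambda$, and for fixed
$n$ its size is bounded below. Second, since $a$ and $b$ lie on one ray
from $x_n$, the points $f(a)$ and $f(b)$ lie on the same open meridian from
$f(x_n)$ to $-f(x_n)$.

Start at the appropriate end of $\Lambda'$ and repeat the step until it
leaves $\Lambda'$. The points we visit all lie on one meridian, and they
become dense in $\Lambda'$ as $n\to\infty$. So $\Lambda'$ lies in a closed
half of a great circle. Since $\Lambda'$ is arbitrary, so does $\Lambda$.
\endproof

\subsection{Derivations}

Let $G$ be a group and let $I_G\subset\Z G$ be its augmentation ideal. Fix
a free $\Z G$-module $\F$ and a surjection $\psi:\F\to I_G$. A
{\it derivation\/} is a map $c$ from a group to a module satisfying
$c(gh)=c(g)+gc(h)$. The map $g\mapsto g-1$ is an example.

For $x\in K$ near $P$, let $\sigma_x$ be the union of the sets
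$\ell_w\cap K\cap U_0$ over $w\in T_x$. We have $\sigma_P=\{P\}$, and
$P\notin\sigma_x$ when $x\ne P$. If some branch at $x$ is not straight,
then $\sigma_x$ is either $\{x\}$ or a segment with $x$ as an endpoint.

\begin{lemma}
\label{derivation}
Let $x\in K$ be near $P$, let $L\subset K$ be a subarc containing $x$, and
let $V\subset U_0$ be a convex open neighborhood of $\sigma_x$. There is a
ball $V'\subset V$ about $x$ and an integer $d\ne0$ with the following
property. For every homomorphism $\theta:\pi_1(V-L)\to G$ there is a
derivation $c:\pi_1(V'-L)\to\F$ such that
$$\psi c(g)=d(\theta(g)-1).$$
Here $\pi_1(V'-L)$ acts on $\F$ through $\theta$.
\end{lemma}

\startproof
For $w$ near $T_x$ choose numbers $t_-(w)<t_+(w)$ so that the segment
$\Phi(w,[t_-,t_+])$ lies in $V$ and contains $\ell_w\cap K\cap U_0$ in its
interior. Constant choices work locally, and a partition of unity gives
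continuous choices. Take a disk $D$ close to $T_x$ over which $\Phi$ has
degree $d\ne0$ at $x$. Let
$$\Omega=\{(w,t):\ w\in D,\ t_-(w)\le t\le t_+(w)\}.$$
Choose $V'$ to miss $\Phi(\partial\Omega)$.

Let $\Omega'=\Omega-\Phi^{-1}(L)$. Each vertical interval of $\Omega$ meets
$\Phi^{-1}(L)$ in a connected or empty set, which misses its ends. So
$\Omega'$ is the union of two open sets: the points which can move
vertically to the top within $\Omega'$, and those which can move vertically
to the bottom. Both sets are contractible. By van Kampen's Theorem, each
component of $\Omega'$ has free fundamental group.

Let $\alpha\in H^2(G;\mathcal M)$, where $\mathcal M$ is any module. The
pullback of $\alpha$ to $\Omega'$ factors through the cohomology of free
groups, so it vanishes. Let $Y=V'-L$, and let $\beta$ be the pullback of
$\alpha$ to $Y$. The map from $\widehat Y=\Omega\cap\Phi^{-1}(Y)$ to $Y$ is
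a proper map of oriented $3$-manifolds, of degree $d$. In locally finite
homology with local coefficients we have
$$d\,\beta\cap[Y]=\Phi_*(\Phi^*\beta\cap[\widehat Y])=0.$$
So $d\beta=0$, by Poincar\'e duality. The map
$H^2(\pi_1(Y);\mathcal M)\to H^2(Y;\mathcal M)$ is always injective. Hence
$d\alpha$ pulls back to $0$ on the group $\pi_1(Y)$.

Now take $\mathcal M=\ker\psi$. Let $\alpha$ be the image of the derivation
$g\mapsto g-1$ under the connecting map
$H^1(G;I_G)\to H^2(G;\mathcal M)$. By exactness, the derivation
$d(\theta(g)-1)$ on $\pi_1(Y)$ lifts to $\F$ up to an inner derivation.
Inner derivations lift as well.
\endproof

The next lemma is a variant of the Stallings--Swan Theorem, proved by the
method of Dicks and Dunwoody.

\begin{lemma}
\label{tree}
Let $G$ be torsion-free and let $G_0$ be a finitely generated subgroup.
Suppose that $c:G\to\F$ is a derivation and $d\ne0$ is an integer with
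$$d(g-1)-\psi c(g)\in\Z G\cdot I_{G_0}\qquad\text{for all }g\in G.$$
If $G_0$ is trivial, then $G$ is free. If $H_1(G)$ is finitely generated,
then so is $G$.
\end{lemma}

\startproof
View $\F$ as the finitely supported functions from $G$ to a free abelian
group. The module of all such functions, of arbitrary support, is
coinduced. So $c(g)=gu-u$ for some function $u$. Then $u+\F$ is an invariant
almost equality class. By the Almost Stability Theorem, it is the vertex set
of a $G$-tree with finite, hence trivial, edge stabilizers. So $G$ is the
free product of a free group and of vertex stabilizers, one for each orbit.

Let $G_q$ be the stabilizer of the vertex $u+q$. For $g\in G_q$ we have
$c(g)=(1-g)q$, and so
$$(g-1)(d+\psi(q))\in\Z G\cdot I_{G_0}.$$
Thus $G_q$ fixes the image of $d+\psi(q)$ in $\Z[G/G_0]$. The coefficients
of this image sum to $d$, so its support is a nonempty finite
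$G_q$-invariant set. Therefore a subgroup of finite index in $G_q$ lies in a
conjugate of $G_0$. If $G_0$ is trivial, then every $G_q$ is trivial and $G$
is free.

In general, $G_0$ acts on the same tree and has its own free product
decomposition. Since $G_0$ is finitely generated, its vertex stabilizers are
finitely generated, and are nontrivial on only finitely many $G_0$-orbits.
By the previous paragraph, the same holds for $G$. If $H_1(G)$ is finitely
generated, then the free factor has finite rank, and $G$ is finitely
generated.
\endproof

\section{Small Spheres}

In this section we prove Theorem \ref{nearby}. Fix $x\in K-P$ near $P$.
Let $L$ be either $K$ or one of the two branches of $K$ at $x$. We will show
that $L$ is abelian at $x$. We may assume that some branch of $L$ at $x$ is
not straight. The main step is the following property, a form of the local
peripheral unknottedness studied in [{\bf HGP}].

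\begin{lemma}
\label{sphere}
Every neighborhood of $x$ contains a topological sphere $S$ which surrounds
$x$ and is locally polyhedral off $L$, with the following property. The
closed region bounded by $S$ meets $L$ in a single arc, and $S\cap L$
consists of the ends of this arc other than $x$.
\end{lemma}

\subsection{The Height Function}

By Lemma \ref{hemi}, there is a disk $D\subset D_0$ such that $v(D)$ lies in
an open hemisphere and $\Phi|D\times\R$ has nonzero degree at $x$. Let
$C\subset L\cap U_0$ be a small subarc, a neighborhood of $x$ in $L$, which
misses the lines over $\partial D$. The degree is then nonzero along $C$.
In this section $T_y$ means $T_y\cap D$.

An open set of linear functions is positive on $v(D)$. Almost every linear
function has a unique maximum point and a unique minimum point on a given
compact set. So we can choose such a function $z$, positive on $v(D)$, which
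has this property on every union of two subarcs of $C$ with rational
parameters. Then $z$ is constant on no subarc of $C$. Distinct local minima
of $z|C$ have distinct values, and so do distinct local maxima. We add a
constant so that $z(x)=0$.

If $z\ge0$ near $x$ on a branch, then its zeros there, other than $x$, are
local minima. There is at most one of them, so $z>0$ on a smaller piece of
the branch, except at $x$. The same goes for $z\le0$. After shortening $C$,
and perhaps replacing $z$ by $-z$, we are in one of two cases.

\medskip
\noindent
{\bf Case 1:} Every branch of $C$ has points with $z>0$ arbitrarily near $x$.

\medskip
\noindent
{\bf Case 2:} There are two branches. Away from $x$, we have $z>0$ on the
{\it upper\/} branch and $z<0$ on the {\it lower\/} branch.

\medskip
We also arrange that a straight branch of $C$ is a segment.

Let $\phi_h(w)$ be the point of $\ell_w$ at height $h$. For $y\in C$ and
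$h=z(y)$, the map $\phi_h$ from $D$ to the plane $\{z=h\}$ has nonzero
degree at $y$.

\subsection{Small Disks}

Given $h$, write $H=\{z\le h\}$ and $\Pi=\partial H$. A
{\it cutting disk\/} is a polyhedral disk properly embedded in $H$ and
disjoint from $C$. Its boundary divides the sphere $\Pi\cup\infty$ into two
parts.

\begin{lemma}
\label{disk}
Let $y$ be either $x$ or a point of $C$ which lies on no segment of $K$.
For each $\epsilon>0$ there is a $\delta>0$ such that the following holds
for all $h$. Let $J'\subset U(y,\delta)$ be a component of $C\cap H$, and
let $e'\in J'\cap\Pi$. Let $e$ be either $\infty$ or a point of
$(C\cap\Pi)-J'$. Then some cutting disk in $U(y,\epsilon)$ separates $e'$
from $e$.
\end{lemma}

\startproof
Choose a small $\eta>0$ such that, for $w\in T_y$, the part of $\ell_w$ with
$|z-z(y)|\le\eta$ lies in $U(y,\epsilon)$. Put $h_0=z(y)-\eta$.

Suppose first that none of these lines contains a segment of $C$ descending
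from $y$. Since $\ell_w\cap C$ is connected, $\phi_{h_0}(T_y)$ misses $C$.
Choose a neighborhood $N\subset D$ of $T_y$, a finite disjoint union of
disks, so that $\phi_{h_0}(N)$ misses $C$ and the condition on $\eta$ holds
over $N$. Choose $\delta$ so that $|z-z(y)|<\eta$ on $U(y,\delta)$, and so
that every $w\in D$ whose line meets $U(y,\delta)$ lies in the interior of
$N$.

Let $E$ be a clopen subset of $C\cap H$ with
$J'\subset E\subset U(y,\delta)$ and $e\notin E$. Consider the set of
$w\in D$ whose lines meet $E$, and the set whose lines meet $(C\cap H)-E$.
These compact sets are disjoint, because $\ell_w\cap C\cap H$ is connected.
Let $R\subset N$ be a compact surface which contains the first set in its
interior and misses the second.

The map $\phi_h|R$ has nonzero degree at $e'$ and degree $0$ at $e$. So for
some boundary curve $\gamma$ of $R$, the loop $\phi_h(\gamma)$ has different
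winding numbers about $e'$ and $e$. The lines over $\gamma$ miss $C\cap H$,
and $\gamma$ bounds a disk $Q\subset N$. Slide the loop down these lines to
height $h_0$, and contract it there using $\phi_{h_0}|Q$. This shows that it
is null-homotopic in
$$(U(y,\epsilon)\cap H)-C.$$
Apply the Loop Theorem to this manifold, taking $\mathcal N$ to be the
kernel of the difference of the two winding numbers. We get the desired
disk.

It remains to consider a descending segment. Then $y=x$, we are in Case 2,
and the lower branch of $C$ lies in the segment $\sigma_x$. For small
$\eta$, the plane $\{z=h_0\}$ meets $C$ in a single point $x_1\in\sigma_x$.
The argument above works provided that $\phi_{h_0}(\gamma)$ has winding
number $0$ about $x_1$, for then this loop contracts in the punctured disk
$(U(x,\epsilon)\cap\{z=h_0\})-x_1$.

Extend $\sigma_x$ slightly past its far end, to get an arc
$\beta\subset K\cap U_0$ from $x$ to a point $x_2$. This is possible because
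$\sigma_x$ lies in the interior of $U_0$ and misses $P$. The lines over
$T_x$ miss $x_2$, so we can choose $N$ so that all its lines do. For small
$\delta$, the set $E$ misses the component of $C\cap H$ containing the lower
branch. A line of the family meeting both $E$ and $\beta$ would then contain
the start of the upper branch, by Item 1 of Lemma \ref{family}. That branch
is not straight. So we can choose $R$ so that all its lines miss $\beta$.
The degree of $\Phi|Q\times\R$ is now constant along $\beta$. It is $0$ at
$x_2$, and hence at $x_1$.
\endproof

\subsection{Assembling the Disks}

Now we prove Lemma \ref{sphere}. Fix $\epsilon$ so small that the far ends
of $C$, and all of $L-C$, lie outside $U(x,3\epsilon)$. Choose a small
$h>0$. Avoiding countably many values, we arrange that $h$ is neither a
local extreme value of $z|C$ nor the height of an endpoint of a maximal
segment of $K$.

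Let $J$ be the component of $C\cap H$ containing $x$. It meets $\Pi$ only in
one or two of its ends, which we call its {\it feet\/}. Let
$F=(C\cap\Pi)-J$. In Case 1 we add the point $\infty$ to $F$. The
{\it shadow\/} of a cutting disk $\Delta$ is the component of
$(\Pi\cup\infty)-\partial\Delta$ which does not contain the feet.

If $h$ is small, each point of $F$ lies in the shadow of a cutting disk
contained in $U(x,\epsilon)$. This follows from Lemma \ref{disk} with $y=x$.
In Case 1 the small component is $J$. In Case 2 all the components other
than $J$ are small.

Moreover, as a point $e'\in F$ tends to a foot $e$, we can make its disk
shrink to $e$. To see this, note that if $e$ lies on a segment of $K$, then
it is interior to a non-horizontal segment, and $F$ does not accumulate
there. Otherwise Lemma \ref{disk} applies with $y=e$. There are points with
$z>h$ arbitrarily close beyond $e$, so the component containing $e'$ shrinks
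to $e$.

Next we make the disks disjoint. The usual surgery along innermost circles
and outermost arcs makes one finite disjoint family of cutting disks miss
another. It replaces a disk of the first family by finitely many disks,
lying near it and near the disks of the second family which it met. The new
boundaries sum to the old one in $H_1(\Pi-C;\Z/2)$. Hence every point of $F$
which was in a shadow remains in a shadow.

We choose numbers $\infty=\delta_0>\delta_1>\cdots$ tending to $0$. Let
$F_n$ be the compact set of points of $F$ whose distance to the feet lies in
$[\delta_{n+1},\delta_n]$. By compactness and surgery, $F_n$ is covered by
the shadows of a finite disjoint family $\mathcal E_n$ in $U(x,\epsilon)$.
For $n\ge1$ this family is as close to the feet as we like, provided that
$\delta_n$ is small. We choose $\delta_{n+2}$ after constructing
$\mathcal E_n$, so that $\mathcal E_{n+2}$ misses
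$\mathcal E_0,\ldots,\mathcal E_n$ and the families converge to the feet.
Now do surgery on the even families along the odd ones. Each even family
meets only its two neighbors, so each disk changes finitely often. The
result is a disjoint family of cutting disks in $U(x,\epsilon)$ whose
shadows cover $F$. If this family is infinite, its disks shrink to the feet.

Any two shadows are nested or disjoint, and each lies in a maximal one. In
$\Pi\cup\infty$, replace each maximal shadow by its disk. Since the disks
shrink, we get a topological sphere $S_+$. It meets $C$ exactly in the feet,
and it is locally polyhedral away from them. It is the frontier of the part
of $H\cup\infty$ which lies on the same side as $J$ of all the disks.

\medskip
\noindent
{\bf Case 1:} The point $\infty$ lies in a shadow, so
$S_+\subset U(x,\epsilon)$. The arc $J$, except for its feet, lies inside
$S_+$. The rest of $L$ lies outside. We take $S=S_+$.

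\medskip
\noindent
{\bf Case 2:} The arc $J$ leaves $U(x,\epsilon)$, so all shadows are
bounded. Hence $S_+$ agrees with the plane $\{z=h\}$ outside
$U(x,\epsilon)$, and meets $C$ in one point $e_+$. By symmetry there is a
similar surface $S_-$, based on a plane just below $x$, which meets $C$ in
one point $e_-$.

Take a convex polyhedron $W\subset U(x,2\epsilon)$ whose interior contains
the closure of $U(x,\epsilon)$. Extend $S_\pm\cap W$ by bands in
$\partial W$ to the curve $\partial W\cap\{z=0\}$. We get disks $\Delta_\pm$
with this curve as common boundary, and $\Delta_\pm\cap C=\{e_\pm\}$. Close
$C$ up to a loop by a path outside $W$. The common boundary has linking
number $\pm1$ with this loop.

In general position, the two disks meet in finitely many circles. By linking
numbers, a circle encloses $e_+$ on $\Delta_+$ exactly when it encloses
$e_-$ on $\Delta_-$. Remove the circles which enclose neither point by
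exchanging innermost disks. Among the remaining circles, including the
boundary, take the one innermost on $\Delta_+$. The two subdisks which it
bounds form a sphere $S$ meeting $C$ exactly in $e_+$ and $e_-$. The circle
links our loop, so $C$ enters the inside of $S$. Hence the arc from $e_-$ to
$e_+$, which contains $x$, runs inside $S$. This proves Lemma \ref{sphere}.

\subsection{Local Tameness}

Choose a convex open neighborhood $V\subset U_0$ of $\sigma_x$ which misses
$P$. It contains no endpoint of $K$. Let $V'$ be given by Lemma
\ref{derivation}, and let $S\subset V'$ be given by Lemma \ref{sphere}. Let
$O$ be the inside of $S$, and let $G=\pi_1(O-L)$.

We claim that some homomorphism $\theta:\pi_1(V-L)\to G$ restricts to the
identity on $G$. The surface $S-L$ is locally polyhedral and divides $V-L$
into an inside and an outside, so van Kampen's Theorem applies. If $x$ is an
endpoint of $L$, then $S-L$ is an open disk, and we send the outside group
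to the identity. Otherwise $L=K$ and $S-L$ is an open annulus. Close $K$ up
outside $V$. Since $K$ passes through $S$ at each puncture, the core $m$ of
the annulus, suitably oriented, has linking number $1$ with $K$. Send each
outside loop of linking number $k$ to $m^k$. This proves the claim.

Lemma \ref{derivation} now gives a derivation $c:G\to\F$ with
$\psi c(g)=d(g-1)$. By the Torsion Theorem and Lemma \ref{tree}, the group
$G$ is free. By Alexander duality $H_1(G)$ is cyclic. Hence $G$ is cyclic.
Since $S$ is arbitrarily small, $L$ is abelian at $x$.

We allowed $x$ to be either an interior point or an endpoint of $L$. So
every subarc of $K-P$ sufficiently near $P$ is abelian at all its points.
By the Tameness Criterion it is tame. This proves Theorem \ref{nearby}.

\section{The Last Point}

In this section we prove Theorem \ref{crossed}.

\subsection{The Exterior}

Since $\sigma_P=\{P\}$, Lemma \ref{derivation} applies at $P$ to arbitrarily
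small neighborhoods $V$. In this form, its conclusion is unaffected by a
homeomorphism of $\R^3$. By Theorem \ref{nearby} and the Taming Theorem,
applied in a punctured ball about $P$, we may therefore assume that $K-P$ is
locally polygonal near $P$. We make no further use of lines.

Choose nested cubes $W_1\supset W_2\supset\cdots$ about $P$, shrinking to
$P$, whose boundaries are transverse to $K$. Remove from $W_1$ the point $P$
and a thin open tube about $K-P$. We take the tube to taper towards $P$ and
to meet each $\partial W_n$ in meridian disks. Call the resulting
$3$-manifold $M$.

The set $Y_n=M\cap W_n$ is a deformation retract of $W_n-K$. Its frontier
$\Sigma_n=M\cap\partial W_n$ is a compact connected planar surface. The sets
$Y_n$ form a basis of neighborhoods of the single end of $M$. The surface
$\partial M$ is the union of a compact part and one or two half-open annuli.
Since $\R^3-M$ is connected and unbounded, $M$ is irreducible.

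\begin{lemma}
\label{fg}
Each component of the complement of a compact polyhedron in $M$ has finitely
generated fundamental group.
\end{lemma}

\startproof
Only the component $M'$ containing the end needs attention. Let
$G=\pi_1(M')$. This group is torsion-free, by the Torsion Theorem. Choose
$k$ with $Y_k\subset M'$, and apply Lemma \ref{derivation} to the
homomorphism $\pi_1(Y_k)\to G$. For some $n>k$ we get a derivation
$c:\pi_1(Y_n)\to\F$ with $\psi c(g)=d(g-1)$ in $\Z G$.

Write $M'=Y_n\cup Z$, where $Y_n\cap Z=\Sigma_n$. The space $Z$ is connected
and has the homotopy type of a finite complex. The set $K\cap W_n$ consists
of finitely many arcs, so $H_1(Y_n)$ is finitely generated, by Alexander
duality. Hence $H_1(G)$ is finitely generated.

The group $\pi_1(\Sigma_n)$ is finitely generated. So we can split the basis
of $\F$ to write $\F=\F_0\oplus\F_1$, where $\F_0$ has finite rank and
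contains $c(\pi_1(\Sigma_n))$. The component $c_1$ of $c$ in $\F_1$ vanishes
on $\pi_1(\Sigma_n)$. By van Kampen's Theorem, $c_1$ extends to a derivation
on $G$ which vanishes on $\pi_1(Z)$.

Let $G_0\subset G$ be generated by the image of $\pi_1(Z)$ and by the
finitely many group elements which appear in the images under $\psi$ of the
basis of $\F_0$. The derivation
$$g\mapsto d(g-1)-\psi c_1(g)$$
takes values in $\Z G\cdot I_{G_0}$ on both $\pi_1(Y_n)$ and $\pi_1(Z)$,
and hence on all of $G$. By Lemma \ref{tree}, the group $G$ is finitely
generated.
\endproof

\subsection{The End of the Proof}

By Lemma \ref{fg} and the Missing Boundary Theorem, $M=\overline M-E$, where
$\overline M$ is a compact manifold and $E\subset\partial\overline M$ is
closed. Let $F_k$ be the union of $E$ with the $k$th tails of the annular
ends of $\partial M$. The sets $F_k$ are compact surfaces with nonempty
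boundary. They differ from one another by collars, and their intersection is
$E$.

In a collar of $\partial\overline M$, consider the sets
$$N_k=(F_k\times[0,1/k])-E.$$
They form a basis of neighborhoods of infinity in $M$. Each is homotopy
equivalent to $F_1$, and the inclusions between them are homotopy
equivalences. Since $M$ has one end, $F_1$ is connected.

The sequences $\{N_k\}$ and $\{Y_n\}$ interlace. As we noted in
\S\ref{tools}, the map $H_1(Y_m)\to H_1(Y_n)$ has cyclic image when $m$ is
large compared with $n$. Hence $H_1(F_1)$ is cyclic. The group $\pi_1(F_1)$
is free, so it too is cyclic. For large $m$, the map
$\pi_1(Y_m)\to\pi_1(Y_n)$ factors through this group. Therefore $K$ is
abelian at $P$. This proves Theorem \ref{crossed}, and completes the proof
of Theorem \ref{main}.

\section{References}

{\setlength{\parindent}{0pt}\setlength{\parskip}{7pt}

[{\bf B}] R. H. Bing, {\it Locally tame sets are tame\/},
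Ann. of Math. {\bf 59} (1954) pp 145--158.

[{\bf BCSS}] R. Budney, J. Conant, K. Scannell, and D. Sinha,
{\it New perspectives on self-linking\/},
Adv. Math. {\bf 191} (2005) pp 78--113.

[{\bf C}] J. W. Cannon, {\it ULC properties in neighbourhoods of embedded
surfaces and curves in $E^3$\/}, Canad. J. Math. {\bf 25} (1973) pp 31--73.

[{\bf D}] E. Denne, {\it Quadrisecants and essential secants of knots\/},
in New Directions in Geometric and Applied Knot Theory, De Gruyter (2018)
pp 138--158. arXiv:1608.02608.

[{\bf DD}] W. Dicks and M. J. Dunwoody, {\it Groups Acting on Graphs\/},
Cambridge University Press (1989).

[{\bf Det}] R. Detmer, {\it Sets which are tame in arcs in $E^3$\/},
Pacific J. Math. {\bf 51} (1974) pp 67--74.

[{\bf FA}] R. H. Fox and E. Artin, {\it Some wild cells and spheres in
three-dimensional space\/}, Ann. of Math. {\bf 49} (1948) pp 979--990.

[{\bf He}] J. Hempel, {\it $3$-Manifolds\/},
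Annals of Math. Studies {\bf 86} (1976).

[{\bf HGP}] O. G. Harrold, H. C. Griffith, and E. E. Posey,
{\it A characterization of tame curves in three-space\/},
Trans. A.M.S. {\bf 79} (1955) pp 12--34.

[{\bf JL}] R. A. Jensen and L. D. Loveland, {\it Surfaces of vertical order
$3$ are tame\/}, Bull. A.M.S. {\bf 76} (1970) pp 151--154.

[{\bf K}] G. Kuperberg, {\it Quadrisecants of knots and links\/},
J. Knot Theory Ramifications {\bf 3} (1994) pp 41--50. arXiv:math/9712205.

[{\bf Mc}] D. R. McMillan, Jr., {\it Local properties of the embedding of a
graph in a three-manifold\/}, Canad. J. Math. {\bf 18} (1966) pp 517--528.

[{\bf MM}] H. R. Morton and D. M. Q. Mond, {\it Closed curves with no
quadrisecants\/}, Topology {\bf 21} (1982) pp 235--243.

[{\bf Mo}] E. E. Moise, {\it Affine structures in $3$-manifolds, VIII\/},
Ann. of Math. {\bf 59} (1954) pp 159--170.

[{\bf Pan}] E. Pannwitz, {\it Eine elementargeometrische Eigenschaft von
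Verschlingungen und Knoten\/}, Math. Ann. {\bf 108} (1933) pp 629--672.

[{\bf Pap}] C. D. Papakyriakopoulos, {\it On Dehn's lemma and the asphericity
of knots\/}, Ann. of Math. {\bf 66} (1957) pp 1--26.

[{\bf S}] R. E. Schwartz, {\it A trichotomy for rectangles inscribed in Jordan
loops\/}, arXiv:1804.00740 (2018).

[{\bf T}] T. W. Tucker, {\it Non-compact $3$-manifolds and the
missing-boundary problem\/}, Topology {\bf 13} (1974) pp 267--273.

}

\end{document}
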